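\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Gaussian unitary ensembles with a pole near the soft edge\\
and a regularized Airy determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrulefill

\medskip
\noindent\textbf{Abstract }
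Dai, Xu and Zhang obtained the asymptotics of the partition function and of the
correlation kernel for a Gaussian unitary ensemble whose potential has a pole
approaching the soft edge. Their answer involves a special solution of a coupled
Painlev\'e XXXIV system. We give a short proof of these results, including the
existence and the asymptotics of that solution. The perturbation is treated as a
Hilbert--Schmidt operator, and its divergent trace is computed from one loop
equation. The model Riemann--Hilbert problem is solved by an explicit formula.
No steepest descent analysis is needed, and the only large $n$ result that we
quote is the convergence of the Hermite kernel to the Airy kernel on compact sets.

\medskip
\noindent\textit{Keywords:} random matrices; singular potentials; partition
function; Airy kernel; regularized determinants; Painlev\'e type equations

\noindent\hrulefill

\tableofcontents

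\section{Introduction}

The subject of this paper is the ensemble of $n\times n$ Hermitian matrices $M$
with density proportional to $e^{-n\tr V(M)}$, where
\begin{equation}\label{V}
V(x)=2x^2+\sum_{k=1}^{2m}\frac{t_k}{(x-\lambda)^{k}},\qquad \lambda\in\R,\quad
\vec t=(t_1,\dots,t_{2m})\in\R^{2m-1}\times(0,\infty).
\end{equation}
Write $w=e^{-nV}$, and let $p_0,p_1,\dots$ be the orthonormal polynomials for
this weight. The partition function and the correlation kernel of the eigenvalues are
\begin{equation}\label{ZK}
Z_n(\lambda)=\int_{\R^n}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n w(x_j)\,dx_j,\qquad
K_n(x,y)=\sqrt{w(x)w(y)}\sum_{j=0}^{n-1}p_j(x)p_j(y).
\end{equation}
For $\vec t=\vec0$ one has the Gaussian unitary ensemble (GUE), with limiting
spectrum $[-1,1]$ and partition function
$Z_n^{GUE}=(2\pi)^{n/2}(4n)^{-n^2/2}\prod_{j=1}^nj!$.

A weak pole in the bulk or at a hard edge leads to the Painlev\'e III equation
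and its hierarchy; see Brightmore et al.\ \cite{BMM}, Xu et al.\ \cite{XDZ} and
Atkin et al.\ \cite{ACM}. The soft edge case $\lambda\to1$ was settled by Dai, Xu
and Zhang \cite{DXZ}. Their proof, the only one we know of, solves a model
Riemann--Hilbert (RH) problem through a vanishing lemma and then carries out
three Deift--Zhou steepest descent analyses. One is for the model problem, and two
are for the orthogonal polynomials in overlapping ranges of $\lambda$. The
partition function is recovered by integrating a differential identity twice and
matching the constants in the overlap.

For other perturbations there is a shorter route, namely to write
$Z_n/Z_n^{GUE}$ as a Fredholm determinant of the GUE kernel. Bogatskiy, Claeys
and Its \cite{BCI} handled a jump at the edge by reducing it to the Tracy--Widom
formula \cite{TW}. Claeys and Silva \cite{CS}, building on Claeys and Glesner
\cite{CG}, deduced the weak convergence of many deformed ensembles from the
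convergence of the undeformed kernels. The integrable structure of deformed Airy
determinants was developed by Amir, Corwin and Quastel \cite{ACQ}, Cafasso,
Claeys and Ruzza \cite{CCR}, and Claeys et al.\ \cite{CGRT}. In these works the
limiting operator has a finite trace. For \eqref{V} this fails in general: on the
edge scale the perturbation decays like $1/x$, while the Airy density grows like
$|x|^{1/2}$. This suggests the following question:
\begin{itemize}
\item Can the results of \cite{DXZ} still be deduced from the unperturbed GUE?
\end{itemize}
We show that they can. The operator is Hilbert--Schmidt, so only its trace
diverges, and that is the mean of a single linear statistic. Regularization of
this kind was used by Bufetov \cite{Buf} for divergent multiplicative functionals
of determinantal processes, including the Airy process.

\section{Statement of results}

The three theorems below are due to Dai, Xu and Zhang \cite{DXZ}. Our
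contribution is the proof, which uses no result from their paper.

\subsection*{The coupled Painlev\'e XXXIV system}

Fix $\vec\tau=(\tau_1,\dots,\tau_{2m})\in\R^{2m-1}\times(0,\infty)$. For
$2m+2\le p\le4m+2$, consider the equations
\begin{equation}\label{system}
\sum_{k=p-2m-1}^{2m+1}\Big(b_{p-k}b_k''-\tfrac12b_k'b_{p-k}'-2(2b_1+s)b_{p-k}b_k
-2b_{p-k}b_{k+1}\Big)+2\tilde\tau_p=0
\end{equation}
in the unknowns $b_1(s),\dots,b_{2m+1}(s)$, where $b_{2m+2}=0$, $\tau_0=0$ and
\begin{equation}\label{tautilde}
\tilde\tau_p=\sum_{k=p-2m-1}^{2m+1}(k-1)(p-k-1)\tau_{k-1}\tau_{p-k-1}.
\end{equation}

\begin{thm}\label{thm:P}
The system \eqref{system} has a solution $b_1,\dots,b_{2m+1}$ which is analytic,
and so free of poles, on the real line, and which satisfies
\begin{equation}\label{b1asy}
b_1(s)=-\frac{\tau_1}{2s^{3/2}}+O(s^{-5/2}),\qquad s\to+\infty.
\end{equation}
\end{thm}

\subsection*{Asymptotics of the partition function}

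The function $f(z)=\big(3\int_1^z\sqrt{x^2-1}\,dx\big)^{2/3}$ is analytic near
$1$, with $f'(1)=2$. For $\lambda$ near $1$, let $c_{jk}$ be the coefficient of
$(z-\lambda)^{-k}$ in the Laurent series of $(f(z)-f(\lambda))^{-j}$ at $\lambda$.

\begin{asm}\label{asm}
The parameters depend on $n$ in such a way that
\[
s_n:=2n^{2/3}(\lambda-1)\to s\in\R,\qquad
t_k=2\sum_{j=k}^{2m}c_{jk}\tau_jn^{-1-2j/3},\quad k=1,\dots,2m.
\]
\end{asm}

\begin{thm}\label{thm:Z}
Under Assumption \ref{asm}, and with $b_1$ from Theorem \ref{thm:P}, we have as
$n\to\infty$
\begin{equation}\label{Zasy}
Z_n(\lambda)=Z_n^{GUE}e^{2n^{1/3}\tau_1}
\exp\left(-\int_s^\infty\Big(b_1(t)(t-s)+\frac{\tau_1}{2\sqrt{t-s}}\Big)dt\right)(1+o(1)).
\end{equation}
\end{thm}

\subsection*{Scaling limit of the correlation kernel}

\begin{thm}\label{thm:K}
Under Assumption \ref{asm}, and with $K_\Psi$ defined in \eqref{KPsi} below,
\begin{equation}\label{Kasy}
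\frac1{2n^{2/3}}K_n\Big(\lambda+\frac u{2n^{2/3}},\lambda+\frac v{2n^{2/3}}\Big)
=K_\Psi(u,v;s,\vec\tau)+o(1),
\end{equation}
uniformly for $u,v$ in bounded subsets of $\R\setminus\{0\}$ and $s$ in compact sets.
\end{thm}

To define $K_\Psi$, put
$\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\sigma_-=\sigma_+^T$, $\sigma_1=\sigma_++\sigma_-$,
$\sigma_3=\operatorname{diag}(1,-1)$ and, with principal branches,
\[
W(\zeta)=\sum_{k=1}^{2m}\tau_k\zeta^{-k},\qquad
\theta(\zeta)=\tfrac23\zeta^{3/2}+s\zeta^{1/2},\qquad
N(\zeta)=e^{-\frac{\pi i}4\sigma_3}\zeta^{-\frac14\sigma_3}\frac{I+i\sigma_1}{\sqrt2}.
\]
Let $\Sigma_1,\dots,\Sigma_4$ be the rays $\arg\zeta=0,\frac{2\pi}3,\pi,-\frac{2\pi}3$,
oriented from left to right, and let $\Omega_j$ be the sector that follows
$\Sigma_j$ counterclockwise. Set $C(\zeta)=I$ in $\Omega_1\cup\Omega_4$,
$C(\zeta)=I-\sigma_-$ in $\Omega_2$, and $C(\zeta)=I+\sigma_-$ in $\Omega_3$.

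\subsubsection*{RH problem for $\Psi$}
\begin{enumerate}
\item[(a)] $\Psi(\zeta)=\Psi(\zeta;s,\vec\tau)$ is a $2\times2$ matrix function,
analytic in each $\Omega_j$.
\item[(b)] Its boundary values are continuous and satisfy $\Psi_+=\Psi_-J$, where
$J=I+\sigma_+$ on $\Sigma_1$, $J=I+\sigma_-$ on $\Sigma_2\cup\Sigma_4$, and
$J=\sigma_+-\sigma_-$ on $\Sigma_3$.
\item[(c)] For some matrix $\Psi_1(s)$, and with $a_1=(\Psi_1)_{12}$,
\[
\Psi(\zeta)=(I+a_1\sigma_-)\big[I+\Psi_1\zeta^{-1}+O(\zeta^{-2})\big]
N(\zeta)e^{-\theta(\zeta)\sigma_3},\qquad\zeta\to\infty.
\]
\item[(d)] For some matrix $\Psi_0(s)$ of determinant one,
\[
\Psi(\zeta)=\Psi_0\,[I+O(\zeta)]\,e^{-W(\zeta)\sigma_3}C(\zeta),\qquad\zeta\to0.
\]
\end{enumerate}
This problem has exactly one solution (Proposition \ref{prop:RH}). Let
$(\psi_1,\psi_2)^T$ be $\Psi_+(1,0)^T$ on $(0,\infty)$ and $\Psi_+(1,1)^T$ on
$(-\infty,0)$. Then
\begin{equation}\label{KPsi}
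K_\Psi(u,v;s,\vec\tau)=\frac{\psi_1(v)\psi_2(u)-\psi_1(u)\psi_2(v)}{2\pi i(u-v)}.
\end{equation}

\begin{rem}
Our $b_k$ are the coefficients in the Lax pair of $\Psi$, and $b_1=a_1'-s/2$, so
they are the same functions as in \cite{DXZ}. There the error in \eqref{Kasy} is
written as a factor $1+o(1)$. The two forms are equivalent on compact sets where
$K_\Psi\neq0$. At the zeros of $K_\Psi$ the factor is to be read as an additive
error, which is what the argument in \cite{DXZ} gives.
\end{rem}

\begin{rem}
The proofs work whenever $s_n\to s$ and $2^{k-1}n^{1+2k/3}t_k\to\tau_k$, at any
rate, provided that $e^{2n^{1/3}\tau_1}$ in \eqref{Zasy} is replaced by $e^{2n^2t_1}$.
\end{rem}

\subsection*{Method of proof and plan of the paper}

Let $P$ be the Airy projection and $h_s(x)=e^{-2W(x-s)}-1$. Everything is
expressed through the operator $I+h_sP$, which is invertible because the weight
is positive. In Section \ref{sec:model} its inverse gives a formula for $\Psi$,
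and Theorem \ref{thm:P} follows. In Section \ref{sec:GUE} we show that the finite
$n$ version of $h_sP$ converges in the Hilbert--Schmidt norm. Convergence of the
inverses then gives Theorem \ref{thm:K} in Section \ref{sec:K}. Convergence of the
regularized determinants, together with the asymptotics of the trace, gives
Theorem \ref{thm:Z} in Section \ref{sec:Z}. The limit $n\to\infty$ is taken at
fixed $s$, so there are no ranges of $\lambda$ to match.

\section{Analysis of the model RH problem}\label{sec:model}

We write $\br x=(1+x^2)^{1/2}$ and $(\varphi,\psi)=\int_\R\varphi\psi\,dx$.
The $L^2(\R)$ norm and the operator norm are denoted by $\|\cdot\|$, and the
Hilbert--Schmidt norm by $\|\cdot\|_2$. For a column $\mathbf v=(v_1,v_2)^T$,
$\mathbf v^\perp$ is the row $(v_2,-v_1)$.

\subsection{The Airy projection and its deformation}

We recall some classical facts; see \cite{TW} and \cite[Chapter 9]{NIST}. Let
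$\va=(\Ai,\Ai')^T$. The Airy kernel
\begin{equation}\label{Airy}
P(x,y)=\frac{\va^\perp(y)\va(x)}{x-y}=\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr
\end{equation}
defines an orthogonal projection $P$ on $L^2(\R)$. The functions $k_x=P(x,\cdot)$
satisfy $(k_x,k_y)=P(x,y)$. Hence $k_x$ is the image of
$\Ai(x+\cdot)\in L^2(0,\infty)$ under a linear isometry, and $x\mapsto k_x$ is a
smooth map into $L^2(\R)$. The density $\rho(x)=P(x,x)=\Ai'(x)^2-x\Ai(x)^2$
satisfies $\rho'=-\Ai^2$. For $t\ge0$,
\begin{equation}\label{Airybounds}
\Ai(-t)=O(\br t^{-1/4}),\qquad\Ai'(-t)=O(\br t^{1/4}),\qquad
\rho(-t)=\frac{\sqrt t}\pi+O(\br t^{-1}),
\end{equation}
while $\Ai(t)$, $\Ai'(t)$ and $\rho(t)$ are $O(e^{-t})$.

Put $h=e^{-2W}-1$ on $\R$, with $h(0)=-1$, and $h_s(x)=h(x-s)$. Since
$\tau_{2m}>0$, the function $h$ is smooth. It is analytic at infinity, so
\begin{equation}\label{h}
h^{(j)}(x)=-2\tau_1(-1)^jj!\,x^{-j-1}+O(x^{-j-2}),\qquad x\to\pm\infty,\quad j\ge0.
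\end{equation}

\begin{lem}\label{lem:inv}
The operator $h_sP$ is Hilbert--Schmidt and $h_s\va\in L^2$. Both are smooth in
$s$ in the respective norms, and $I+h_sP$ is invertible for every real $s$.
\end{lem}

\begin{proof}
For any function $\varphi$ we have $\|\varphi P\|_2^2=\int|\varphi|^2\rho$. By
\eqref{Airybounds}, $\br x^{-1}P$ is therefore Hilbert--Schmidt, and
$\br x^{-1}\va\in L^2$. By \eqref{h}, $s\mapsto\br xh_s(x)$ is a smooth map into
$L^\infty$. This proves all but the last claim.

Suppose that $\varphi+h_sP\varphi=0$. Pairing with $\overline{P\varphi}$ gives
$\int(1+h_s)|P\varphi|^2=0$. Since $1+h_s>0$ almost everywhere, $P\varphi=0$, and
so $\varphi=0$. The Fredholm alternative gives invertibility.
\end{proof}

We may now define
\begin{equation}\label{Lgf}
L=P(I+h_sP)^{-1}=(I+Ph_sP)^{-1}P,\qquad
\vg=(I+h_sP)^{-1}h_s\va,\qquad
\vf=\va-P\vg=\va-Lh_s\va.
\end{equation}
The operator $L=PLP$ is real and symmetric, with kernel $L(x,y)=(k_x,Lk_y)$.
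We have $\vg=h_s\vf$. By Lemma \ref{lem:inv}, $\vg=(g_1,g_2)^T$ is a smooth
$L^2$-valued function of $s$. Thus $\vf(x)=\va(x)-(k_x,\vg)$, and with it
$\vg(x)$, is smooth in $(x,s)$. Finally, put
\begin{equation}\label{q}
q(s)=\int_\R g_1\Ai\,dx=\int_\R h_s\Ai^2dx-(h_s\Ai,Lh_s\Ai).
\end{equation}
These integrals converge absolutely, because $h_s\Ai^2=O(\br x^{-3/2})$.

\subsection{Solution of the RH problem for $\Psi$}

We start from the usual Airy matrix. Let $c=\sqrt{2\pi}\,e^{-\pi i/4}$, so that
$c^2=-2\pi i$, and let
\[
\chi_\pm(z)=\tfrac12\big(i\Bi(z)\pm\Ai(z)\big)=\pm e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}z),
\qquad
\Phi=c\begin{pmatrix}\Ai&\chi_\pm\\ \Ai'&\chi_\pm'\end{pmatrix}
\quad\text{for }\pm\Im z>0.
\]
Then $\det\Phi=1$ and $\partial_z\Phi=(\sigma_++z\sigma_-)\Phi$. On the real line,
\begin{equation}\label{Phijump}
\Phi_+=\Phi_-(I+\sigma_+),\qquad\Phi_\pm\sigma_+\Phi_\pm^{-1}=2\pi i\,\va\va^\perp.
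\end{equation}
In each closed half-plane the exponential factors in the asymptotics of $\Ai$
and $\chi_\pm$ cancel, so
\begin{equation}\label{Phibound}
\Phi\sigma_3\Phi^{-1}=c^2\begin{pmatrix}(\Ai\chi_\pm)'&-2\Ai\chi_\pm\\
2\Ai'\chi_\pm'&-(\Ai\chi_\pm)'\end{pmatrix}
=\begin{pmatrix}O(1)&O(z^{-1/2})\\O(z^{1/2})&O(1)\end{pmatrix},\qquad z\to\infty.
\end{equation}

Following Its, Izergin, Korepin and Slavnov \cite{IIKS}, whose construction was
applied to the Airy kernel in \cite{CCR,CGRT}, we introduce
\begin{equation}\label{Y}
Y(z)=I+\int_\R\frac{\vg(y)\va^\perp(y)}{y-z}\,dy.
\end{equation}
The integral converges, as $\vg$ and $\br y^{-1}\va$ lie in $L^2$. Moreover, $Y$
is smooth in $(z,s)$ up to the real axis from either side. Indeed, a smooth cutoff
splits the integral into the Cauchy transform of a smooth compactly supported
function and a part that is analytic near a given real point and smooth in $s$.
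Set
\begin{equation}\label{XR}
X(\zeta)=Y(\zeta+s)\Phi(\zeta+s),\qquad
R(\zeta)=X(\zeta)e^{-W(\zeta)\sigma_3}\Phi(\zeta+s)^{-1}.
\end{equation}

\begin{lem}\label{lem:R}
On $\R$ we have $Y_\pm\va=\vf$ and $X_+=X_-(I+e^{-2W}\sigma_+)$. The function $R$
is analytic in $(\C\cup\{\infty\})\setminus\{0\}$ and smooth in $s$. Moreover,
$\det R=\det X=1$ and
\begin{equation}\label{Rinfty}
R(\zeta)=I+R_1\zeta^{-1}+O(\zeta^{-2}),\quad\zeta\to\infty,\qquad(R_1)_{12}=q(s).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Airy} and $\va^\perp\va=0$, we have $Y_\pm\va=\va-P\vg=\vf$. Plemelj's
formula gives $Y_+-Y_-=2\pi ih_s\vf\va^\perp$, that is,
$Y_+=Y_-(I+2\pi ih_s\va\va^\perp)$. With \eqref{Phijump}, this is the stated
jump of $X$. Hence $Xe^{-W\sigma_3}$ has the same jump $I+\sigma_+$ as
$\Phi(\zeta+s)$, and $R$ is analytic in $\C\setminus\{0\}$.

To study $R$ at infinity, write $z=\zeta+s$ and $R=Y(z)E$, where
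\[
E=\Phi(z)e^{-W(\zeta)\sigma_3}\Phi(z)^{-1}=(\cosh W)I-(\sinh W)\,\Phi\sigma_3\Phi^{-1}.
\]
By \eqref{Phibound}, $E=I+O(\zeta^{-1/2})$ and $E_{12}=O(\zeta^{-3/2})$. Since
$\br y/|y-z|\le1+|z-i|/|\Im z|$, it follows from \eqref{Y} that
$R=O(|\zeta|/|\Im\zeta|)$ for large $\zeta$. Let $H$ be the entire part of the
Laurent series of $R$; it obeys the same bound. On the circle $|\zeta|=r$ we have
$|1-\zeta^2/r^2|=2|\Im\zeta|/|\zeta|$. So $(1-\zeta^2/r^2)H(\zeta)$ is bounded on
this circle, and hence inside it, by a constant independent of large $r$. Letting
$r\to\infty$ shows that $H$ is bounded, hence constant. Thus $R$ is analytic at
infinity.

The coefficients can now be read off along one line. As $z\to i\infty$ along the
imaginary axis, dominated convergence gives $Y(z)\to I$ and
\[
zY_{12}(z)=\int_\R\frac z{z-y}\,g_1(y)\Ai(y)\,dy\to q.
\]
The bounds on $E$ then give $R\to I$ and $\zeta R_{12}\to q$, which is \eqref{Rinfty}.

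The function $\det R=\det X$ is bounded near $0$ and equals $1$ at infinity, so it
is identically $1$. Smoothness in $s$ follows from Cauchy's formula on circles
about $0$, where $R$ inherits it from $Y$.
\end{proof}

\begin{prop}\label{prop:RH}
Let $G=I+q\sigma_-$. For every real $s$, the RH problem for $\Psi$ has the unique
solution
\begin{equation}\label{Psi}
\Psi(\zeta)=G\,R(\zeta)\Phi(\zeta+s)C(\zeta)=G\,X(\zeta)e^{-W(\zeta)\sigma_3}C(\zeta),
\end{equation}
and $a_1=q+s^2/4$.
\end{prop}

\begin{proof}
The factor $C$ turns the jump $I+\sigma_+$ on $\R$ into the jumps in (b). So the
first formula in \eqref{Psi} gives (a) and (b). The second gives (d), because $X$
is smooth in both closed half-planes, $\det X=1$, and $X_+(0)=X_-(0)$ by Lemma
\ref{lem:R}.

For (c), put $z=\zeta+s$. The expansions of $\Ai$ and $\Ai'$ in
$|\arg z|\le\pi-\varepsilon$ \cite[\S9.7]{NIST}, together with
$\Ai=\chi_+-\chi_-$ in $\Omega_2$ and $\Omega_3$, give the familiar formula
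\[
\Phi(z)C(\zeta)=\Big[I-\frac{7\sigma_-}{48z}+O(z^{-2})\Big]N(z)e^{-\frac23z^{3/2}\sigma_3}.
\]
Here $N(z)=(1+s/\zeta)^{-\sigma_3/4}N(\zeta)$ and $\frac23z^{3/2}=\theta+\delta$,
where $\delta=\frac{s^2}4\zeta^{-1/2}+\cdots$ is odd in $\zeta^{1/2}$. Also
\[
N(\zeta)e^{-\delta\sigma_3}N(\zeta)^{-1}=
\begin{pmatrix}\cosh\delta&\zeta^{-1/2}\sinh\delta\\
\zeta^{1/2}\sinh\delta&\cosh\delta\end{pmatrix}.
\]
Combining these with \eqref{Rinfty}, we find
\[
R(\zeta)\Phi(z)C(\zeta)=\Big[I+\frac{s^2}4\sigma_-+\frac{M_1}\zeta+O(\zeta^{-2})\Big]
N(\zeta)e^{-\theta\sigma_3},\qquad(M_1)_{12}=q+\frac{s^2}4.
\]
Multiplication by $G$ gives (c) with $a_1=q+s^2/4$.

If $\widetilde\Psi$ is another solution, then $\widetilde\Psi\Psi^{-1}$ is entire
and tends to $I+(\tilde a_1-a_1)\sigma_-$, so it equals this matrix. Then
$\widetilde\Psi_1=\Psi_1$ by (c), whence $\tilde a_1=a_1$ and $\widetilde\Psi=\Psi$.
\end{proof}

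\subsection{The Lax pair and the coupled Painlev\'e system}

As in \cite{DXZ}, the system comes from the determinant of the Lax matrix at
$\zeta=0$. In this subsection a prime means $\partial_s$.

\begin{prop}\label{prop:Lax}
There are functions $b_1=q',b_2,\dots,b_{2m+1}$, analytic on $\R$, which solve
\eqref{system}.
\end{prop}

\begin{proof}
Let $\Xi=R\,\Phi(\zeta+s)=Xe^{-W\sigma_3}$ and $\Lambda=\sigma_++(\zeta+s)\sigma_-$. Then
\begin{align}
\widehat B:=\Xi'\Xi^{-1}&=R'R^{-1}+R\Lambda R^{-1}=X'X^{-1},\label{Bhat}\\
\widehat A:=\Xi_\zeta\Xi^{-1}&=R_\zeta R^{-1}+R\Lambda R^{-1}
=X_\zeta X^{-1}-W_\zeta X\sigma_3X^{-1}.\label{Ahat}
\end{align}
Both matrices are traceless and analytic in $\C\setminus\{0\}$. At $0$, the last
expressions show that $\widehat B$ is bounded, that $\widehat A$ has a pole of order
at most $2m+1$, and that
\begin{equation}\label{detA}
-\det\widehat A=W_\zeta^2+O(\zeta^{-2m-1}),\qquad\zeta\to0.
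\end{equation}
Let $r=(R_1)_{11}=-(R_1)_{22}$. By \eqref{Rinfty} and Liouville's theorem,
\[
\widehat B=\Lambda+[R_1,\sigma_-]=\begin{pmatrix}q&1\\ \zeta+s-2r&-q\end{pmatrix}.
\]
The $\zeta^{-1}$ term in the $(1,2)$ entry of $\widehat BR=R'+R\Lambda$ gives
$q'=q^2-2r$. Therefore
\[
B:=\Psi'\Psi^{-1}=q'\sigma_-+G\widehat BG^{-1}
=\begin{pmatrix}0&1\\ \zeta+U&0\end{pmatrix},\qquad U=s+2q'.
\]
Next let $A=\Psi_\zeta\Psi^{-1}=G\widehat AG^{-1}$ and $\beta=A_{12}=\widehat A_{12}$.
Since $\widehat A-\widehat B=-R_1'\zeta^{-1}+O(\zeta^{-2})$ at infinity,
\[
\beta=1-\sum_{k=1}^{2m+1}b_k(s)\zeta^{-k}
\]
with smooth coefficients $b_k$, and $b_1=q'$.

The $(1,2)$, $(1,1)$ and $(2,1)$ entries of the compatibility condition
$A'-B_\zeta+[A,B]=0$ give, in turn,
\begin{equation}\label{compat}
A_{11}=-\tfrac12\beta',\qquad A_{21}=(\zeta+U)\beta-\tfrac12\beta'',\qquad
\beta'''=4(\zeta+U)\beta'+2U'\beta-2.
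\end{equation}
As $\det A=\det\widehat A$, the first two relations turn \eqref{detA} into
\[
\beta\beta''-\tfrac12(\beta')^2-2(\zeta+s+2b_1)\beta^2+2W_\zeta^2=O(\zeta^{-2m-1}).
\]
For $2m+2\le p\le4m+2$, the coefficient of $\zeta^{-p}$ in $W_\zeta^2$ is
$\tilde\tau_p$, and the vanishing of the coefficient of $\zeta^{-p}$ on the left
is exactly \eqref{system}. The third relation in \eqref{compat} gives
$b_k'''=4b_{k+1}'+4Ub_k'+2U'b_k$ for $1\le k\le2m+1$. This is a polynomial system
of ODEs solved for the highest derivatives, so its smooth solutions are analytic.
\end{proof}

\subsection{Asymptotics as $s\to+\infty$}

\begin{lem}\label{lem:larges}
As $s\to+\infty$, we have $\|h_sP\|_2\to0$ and
\begin{equation}\label{qasy}
q'(s)=-\tfrac12\tau_1s^{-3/2}+O(s^{-5/2}),\qquad q(s)=\tau_1s^{-1/2}+O(s^{-3/2}).
\end{equation}
\end{lem}

\begin{proof}
For $k\ge1$, the integrals $\int\br{x-s}^{-k}\Ai^2dx$ and
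$\int\br{x-s}^{-k-1}\rho\,dx$ are both $O(s^{1/2-k})$. This follows from
\eqref{Airybounds} on $x<0$ and from exponential decay on $x>0$. With
$\dot h_s=\partial_sh_s$, we obtain from \eqref{h} that
\[
\|h_sP\|_2=O(s^{-1/4}),\quad\|h_s\Ai\|=O(s^{-3/4}),\quad
\|\dot h_sP\|_2=O(s^{-5/4}),\quad\|\dot h_s\Ai\|=O(s^{-7/4}).
\]
Hence $\|L\|=O(1)$, and $\partial_sL=-L\dot h_sPL$ has norm $O(s^{-5/4})$. So the
term $(h_s\Ai,Lh_s\Ai)$ in \eqref{q} tends to zero, and its derivative is
$O(s^{-5/2})$.

The other term in \eqref{q} is $O(s^{-1/2})$. We differentiate it, integrate by
parts using $\Ai^2=-\rho'$, and insert \eqref{Airybounds} and \eqref{h}:
\[
\frac d{ds}\int_\R h_s\Ai^2dx=-\int_\R h''(x-s)\rho(x)\,dx
=-\frac{4\tau_1}\pi\int_0^\infty\frac{\sqrt t\,dt}{(t+s)^3}+O(s^{-5/2}).
\]
The last integral equals $\frac\pi8s^{-3/2}$. This proves the formula for $q'$.
Since $q\to0$, integration gives the formula for $q$.
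\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}

Take the solution from Proposition \ref{prop:Lax}. Since $b_1=q'$, the estimate
\eqref{b1asy} is contained in \eqref{qasy}.\qed

\section{Reduction to the unperturbed GUE}\label{sec:GUE}

\subsection{Exact formulas}

Put $\nu=n^{1/3}$ and write the eigenvalues as $1+x_j/(2\nu^2)$. For the GUE, the
$x_j$ have a joint density proportional to
\begin{equation}\label{jpdf}
\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^ne^{-2\nu x_j-x_j^2/(2\nu)}.
\end{equation}
They form a determinantal process with the projection kernel
$P_n(x,y)=\sum_{j<n}\phi_j(x)\phi_j(y)$, where the $\phi_j$ are the rescaled
orthonormal Hermite functions. Let $\rho_n(x)=P_n(x,x)$. The one large $n$ result
that we quote is the classical limit \cite[Section 3.7]{AGZ}
\begin{equation}\label{edge}
P_n(x,y)\to P(x,y)\quad\text{uniformly on compact subsets of }\R^2.
\end{equation}

In the new variable, the pole multiplies the Gaussian weight by
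\[
1+h^{(n)}(x)=e^{-2W_n(x-s_n)},\qquad W_n(\zeta)=\sum_{k=1}^{2m}\tau_{k,n}\zeta^{-k},
\qquad\tau_{k,n}=2^{k-1}n^{1+2k/3}t_k.
\]
Under Assumption \ref{asm}, the $c_{jk}$ are bounded and
$c_{kk}=f'(\lambda)^{-k}=2^{-k}+O(n^{-2/3})$, so
\begin{equation}\label{taun}
\tau_{k,n}=\tau_k+O(n^{-2/3}).
\end{equation}
Thus $h^{(n)}\to h_s$ pointwise. Since $\tau_{2m}>0$, the $W_n$ are bounded below
on $\R$ uniformly for large $n$. Consequently, for each fixed nonreal $z$,
\begin{equation}\label{hn}
h^{(n)}(x)=\frac{2\tau_{1,n}}{z-x}+O(\br x^{-2}),\qquad
\text{uniformly for $x\in\R$ and large $n$.}
\end{equation}

Let $\Gamma$ be the Gram matrix $\Gamma_{jk}=\int\phi_j\phi_k(1+h^{(n)})\,dx$,
$0\le j,k<n$. It represents $I+P_nh^{(n)}P_n$ on the range of $P_n$.
Andr\'eief's identity gives
\begin{equation}\label{Zdet}
Z_n(\lambda)/Z_n^{GUE}=\det\Gamma=\det(I+h^{(n)}P_n).
\end{equation}
With respect to the weight $1+h^{(n)}$, the range of $P_n$ has the reproducing kernel
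\begin{equation}\label{Ln}
L_n(x,y)=\sum_{j,k}\phi_j(x)(\Gamma^{-1})_{jk}\phi_k(y)
=\big(P_n(x,\cdot),(I+h^{(n)}P_n)^{-1}P_n(y,\cdot)\big).
\end{equation}
By \eqref{ZK}, we therefore have (cf.\ \cite{CG})
\begin{equation}\label{KL}
\frac1{2\nu^2}K_n\Big(\lambda+\frac u{2\nu^2},\lambda+\frac v{2\nu^2}\Big)
=e^{-W_n(u)-W_n(v)}L_n(u+s_n,v+s_n).
\end{equation}

\subsection{The loop equation and Hilbert--Schmidt convergence}

The eigenvalues far from the edge are not covered by \eqref{edge}. We control them
through
\[
S_n(z)=\int_\R\frac{\rho_n(x)}{z-x}\,dx,\qquad\Im z>0.
\]
The tool is the loop equation (see Johansson \cite{Joh}), used in the way that is
customary in proofs of local semicircle laws. Related estimates on $\rho_n$
appear in Katori and Tanemura \cite{KT}.

\begin{lem}\label{lem:loop}
\begin{enumerate}
\item[\rm(i)] If $\varphi_n\to\varphi$ pointwise and $\varphi_n=O(\br x^{-2})$
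uniformly in $n$, then $\int\varphi_n\rho_n\to\int\varphi\rho$.
\item[\rm(ii)] For $\Im z>0$, the limit $S(z)=\lim_{n\to\infty}(S_n(z)-\nu)$ exists,
and $|S(z)+\sqrt z|\le1/\Im z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi=\sum_j(z-x_j)^{-1}$, so that $\E\xi=S_n$. Multiply \eqref{jpdf} by
$(z-x_j)^{-1}$, differentiate in $x_j$, integrate over $\R^n$ and sum over $j$.
The result is
\[
\E\xi^2=\E\sum_j\frac{2\nu+x_j/\nu}{z-x_j}=\Big(2\nu+\frac z\nu\Big)S_n-\nu^2.
\]
The polynomial $r^2-(2\nu+z/\nu)r+\nu^2$ has two roots with positive product and
nonreal sum. We may thus label them so that $\Im r_-<0<\Im r_+$. The last display
says that
\[
(S_n-r_+)(S_n-r_-)=-\E(\xi-S_n)^2.
\]
With $\varphi(x)=(z-x)^{-1}$, the variance formula for determinantal processes gives
\[
\E|\xi-S_n|^2=\int|\varphi|^2\rho_n-\|P_n\varphi P_n\|_2^2
\le\int|\varphi|^2\rho_n=\frac{|\Im S_n|}{\Im z}.
\]
Since $\Im S_n<0$, we have $|S_n-r_+|\ge|\Im S_n|$, and hence
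$|S_n-r_-|\le1/\Im z$. The roots are $\nu+z/(2\nu)\pm\sqrt{z+z^2/(4\nu^2)}$, so
$r_--\nu\to-\sqrt z$. It follows that
\begin{equation}\label{local}
\limsup_{n\to\infty}|S_n(z)-\nu+\sqrt z|\le1/\Im z.
\end{equation}

Taking $z=iy$, we get
\[
\limsup_{n\to\infty}\int_{|x|>y}\frac{\rho_n(x)}{x^2}\,dx
\le\limsup_{n\to\infty}\frac{2|\Im S_n(iy)|}y\le2y^{-1/2}+2y^{-2}.
\]
This tends to zero as $y\to\infty$, and on $[-y,y]$ we can use \eqref{edge} and
dominated convergence. This proves (i).

By (i), $S_n(z)-S_n(iy)$ converges. By \eqref{local} at $iy$, the sequence
$S_n(z)-\nu$ is then bounded, and any two of its limit points are within $2/y$ of
each other. As $y$ is arbitrary, the sequence converges, and \eqref{local} gives
the bound in (ii).
\end{proof}

Recall that almost everywhere convergence and convergence of the $L^2$ norms
together imply convergence in $L^2$. The kernel of $h^{(n)}P_n$ tends pointwise
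to that of $h_sP$. By \eqref{hn} and Lemma \ref{lem:loop}(i),
$\|h^{(n)}P_n\|_2^2=\int(h^{(n)})^2\rho_n\to\|h_sP\|_2^2$. Hence
\begin{equation}\label{HS}
\|h^{(n)}P_n-h_sP\|_2\to0.
\end{equation}

\section{Proof of Theorem \ref{thm:K}}\label{sec:K}

We first express $K_\Psi$ through $L$, by the commutator argument of \cite{IIKS,TW}.

\begin{lem}\label{lem:KPsi}
We have $K_\Psi(u,v;s,\vec\tau)=e^{-W(u)-W(v)}L(u+s,v+s)$.
\end{lem}

\begin{proof}
Fix $y$, and let $\ell=L(\cdot,y)=Lk_y$ and $\tilde\ell(x)=(x-y)\ell(x)$. Then
$h_s\tilde\ell\in L^2$, and $\ell+Ph_s\ell=k_y$ by \eqref{Lgf}. Multiply this
equation by $x-y$ and use $(x-y)P(x,t)=(t-y)P(x,t)+\va^\perp(t)\va(x)$. This gives
\[
\tilde\ell+Ph_s\tilde\ell
=\Big(\va^\perp(y)-\int_\R\ell\,h_s\va^\perp dt\Big)\va=\vf^\perp(y)\,\va.
\]
Since $\vf+Ph_s\vf=\va$, the function $d=\tilde\ell-\vf^\perp(y)\vf$ satisfies
$h_sd\in L^2$ and $d=-Ph_sd$. Then $(I+h_sP)h_sd=0$, so $h_sd=0$ and $d=0$. That is,
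\[
(x-y)L(x,y)=\vf^\perp(y)\vf(x).
\]
By \eqref{Psi} and $Y_+\va=\vf$, we have
$(\psi_1(u),\psi_2(u))^T=c\,e^{-W(u)}G\,\vf(u+s)$ for both signs of $u$. Inserting
this in \eqref{KPsi}, and using $\det G=1$ and $c^2=-2\pi i$, proves the lemma.
\end{proof}

The expression in Lemma \ref{lem:KPsi} extends continuously to all
$(u,v,s)\in\R^3$. For the uniform statement it is therefore enough to find the
limit of \eqref{KL} along arbitrary sequences $u_n\to u$, $v_n\to v$, $s_n\to s$.

If $x_n\to x$, then \eqref{edge} shows that $P_n(x_n,\cdot)\to k_x$ pointwise and
that $\|P_n(x_n,\cdot)\|^2=\rho_n(x_n)\to\|k_x\|^2$. So the convergence holds in
$L^2$. By \eqref{HS} and Lemma \ref{lem:inv},
$(I+h^{(n)}P_n)^{-1}\to(I+h_sP)^{-1}$ in operator norm. Now \eqref{Ln} gives
$L_n(u_n+s_n,v_n+s_n)\to L(u+s,v+s)$. Finally $e^{-W_n(u_n)}\to e^{-W(u)}$, where
the limit is $0$ if $u=0$, and likewise for $v$. This proves \eqref{Kasy}.\qed

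\section{Proof of Theorem \ref{thm:Z}}\label{sec:Z}

For a Hilbert--Schmidt operator $Q$ with eigenvalues $\mu_j$, let
$\det_2(I+Q)=\prod_j(1+\mu_j)e^{-\mu_j}$. We use the following standard
properties \cite[Chapter 9]{Simon}. The function $\det_2(I+Q)$ is continuous in
$\|\cdot\|_2$, and it is nonzero exactly when $I+Q$ is invertible. For $Q$ of
finite rank, $\det(I+Q)=\det_2(I+Q)e^{\tr Q}$. Along a $C^1$ curve of
Hilbert--Schmidt operators with $I+Q$ invertible,
\begin{equation}\label{Jacobi}
\frac d{ds}\log{\det}_2(I+Q)=-\tr\big(Q(I+Q)^{-1}\partial_sQ\big).
\end{equation}

Put $D(s)=\det_2(I+h_sP)$. This function is real and continuous. It never
vanishes by Lemma \ref{lem:inv}, and it tends to $1$ at $+\infty$ by Lemma
\ref{lem:larges}, so it is positive. By \eqref{HS}, $\det_2(I+h^{(n)}P_n)\to D(s)$.

For the trace, fix $z$ with $\Im z>0$ and write
\[
\tr(h^{(n)}P_n)-2\nu\tau_{1,n}
=\int_\R\Big(h^{(n)}(x)-\frac{2\tau_{1,n}}{z-x}\Big)\rho_n(x)\,dx
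+2\tau_{1,n}(S_n(z)-\nu).
\]
By \eqref{hn} and Lemma \ref{lem:loop}, this converges to
\begin{equation}\label{T}
T(s)=\int_\R\Big(h_s(x)-\frac{2\tau_1}{z-x}\Big)\rho(x)\,dx+2\tau_1S(z).
\end{equation}
In particular, for every real $s$, $T(s)$ is real and independent of $z$. By
\eqref{taun}, $2\nu\tau_{1,n}=2n^2t_1=2n^{1/3}\tau_1+o(1)$. So \eqref{Zdet} yields
\begin{equation}\label{ZF}
Z_n(\lambda)=Z_n^{GUE}e^{2n^{1/3}\tau_1}e^{F(s)}(1+o(1)),\qquad F=\log D+T.
\end{equation}
It remains to identify $F$.

\begin{lem}\label{lem:F}
We have $F'=-q$, and $F(s)=-2\tau_1\sqrt s+o(1)$ as $s\to+\infty$.
\end{lem}

\begin{proof}
Take $z=s+iy$ in \eqref{T} and translate the variable:
\begin{equation}\label{T2}
T(s)=\int_\R\Big(h(x)-\frac{2\tau_1}{iy-x}\Big)\rho(x+s)\,dx+2\tau_1S(s+iy).
\end{equation}
For fixed $y$ the bracket is $O(\br x^{-2})$, so the integral is $O(s^{-1/2})$ as
$s\to+\infty$. Lemma \ref{lem:loop}(ii) then gives
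$\limsup_{s\to+\infty}|T(s)+2\tau_1\sqrt s|\le2|\tau_1|/y$. As $y$ is arbitrary and
$D(s)\to1$, the second claim follows.

Next subtract \eqref{T2} at two points $s$ and $\tilde s$, and let $y\to\infty$.
By Lemma \ref{lem:loop}(ii), $S(s+iy)-S(\tilde s+iy)\to0$. The bracket is
$O(\br x^{-1})$ uniformly for $y\ge1$, and
\[
\rho(x+s)-\rho(x+\tilde s)=\int_s^{\tilde s}\Ai(x+r)^2dr=O(\br x^{-1/2}).
\]
Dominated convergence gives $T(s)-T(\tilde s)=\int_s^{\tilde s}\int_\R h_r\Ai^2dx\,dr$,
that is,
\begin{equation}\label{Tprime}
T'(s)=-\int_\R h_s\Ai^2dx.
\end{equation}

For $D$ we use, as in \cite{TW,ACQ}, that the derivative of the translated Airy
kernel has rank one. Let $P^s$ have the kernel $P(x+s,y+s)$. Let $\eta$ be a
measurable, possibly complex, square root of $h$, and put $Q_s=\eta P^s\eta$. This
operator is Hilbert--Schmidt, because $2|h(x)h(y)|\le h(x)^2+h(y)^2$. It has the
same nonzero eigenvalues, with multiplicities, as $hP^s$, which is a translate of
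$h_sP$. Hence $D(s)=\det_2(I+Q_s)$.

The function $e_s=\eta\Ai(\cdot+s)=O(\br x^{-3/4})$ depends continuously on $s$ in
$L^2$. By \eqref{Airy}, $Q_s$ is a $C^1$ curve, and $\partial_sQ_s$ has the kernel
$-e_s(x)e_s(y)$. Since $Q_s(I+Q_s)^{-1}=\eta P^s(I+hP^s)^{-1}\eta$, formula
\eqref{Jacobi} gives
\[
(\log D)'(s)=\big(e_s,Q_s(I+Q_s)^{-1}e_s\big)=(h_s\Ai,Lh_s\Ai).
\]
Adding \eqref{Tprime} and comparing with \eqref{q}, we obtain $F'=-q$.
\end{proof}

Since $b_1=q'$ and $q=-F'$, integration by parts gives, for $r>s$,
\[
\int_s^r\Big(b_1(t)(t-s)+\frac{\tau_1}{2\sqrt{t-s}}\Big)dt
=(r-s)q(r)+F(r)+\tau_1\sqrt{r-s}-F(s).
\]
Let $r\to\infty$. By Lemmas \ref{lem:larges} and \ref{lem:F}, the first three terms
on the right are $\tau_1\sqrt r$, $-2\tau_1\sqrt r$ and $\tau_1\sqrt r$, each up to
$o(1)$. The integral thus converges to $-F(s)$, and \eqref{ZF} becomes
\eqref{Zasy}.\qed

\end{document}
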